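\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}

\newtheorem{theo}{Theorem}[section]
\newtheorem{theointro}{Theorem}
\newtheorem{corintro}[theointro]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\D{\mathcal D}
\def\A{\mathcal A}
\def\E{\mathcal E}
\def\G{\mathcal G}
\def\HH{\mathcal H}

\title{A short proof of the Whitehead algorithm for\\ generalized Baumslag-Solitar groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Papin proved a Whitehead criterion for the special factors of a generalized Baumslag-Solitar group, and gave an algorithm which finds the smallest special factor containing a loxodromic element. We give a short proof of these results, for finite collections of elements and with any restriction on edge groups. It consists of a two-colouring of the boundary of a tree and a single descent on a pair of integers.
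\end{abstract}

\bigskip

The Baumslag-Solitar group $BS(p,q)=\langle a,t \mid a^pt=ta^q\rangle$ of \cite{BS} is the fundamental group of a loop of infinite cyclic groups. Replacing the loop by an arbitrary finite connected graph gives the generalized Baumslag-Solitar (GBS) groups. One GBS group $G$ usually comes from infinitely many such graphs, and their Bass-Serre trees form a deformation space \cite{Forester,GL}, which plays the role of outer space.

The analogues of free factors are the \emph{special factors}, introduced by Papin \cite{Papin}. They are the non-cyclic fundamental groups of connected subgraphs of these graphs of groups. Disjoint subgraphs of one graph define a \emph{system} of special factors. In a free group, the cut vertex lemma of Whitehead \cite{Whitehead}, as extended by Stong and Stallings \cite{Stong,Stallings}, lets one decide whether an element lies in a proper free factor. Papin solved the corresponding problem for special factors. The purpose of this paper is to simplify that solution.

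\bigskip

We first fix some terms; the full definitions are in Sections \ref{sec:def} and \ref{sec:criterion}. Let $G$ be a non-elementary GBS group, let $\A$ be a family of allowed edge groups, and let $\D^\A$ be the corresponding deformation space. Special factors are taken with respect to $\D^\A$. Let $\G$ be a finite collection of loxodromic elements. We write $\G\preceq\HH$ if every element of $\G$ is conjugate into a factor of the system $\HH$, and call $\G$ \emph{simple} if this holds for a proper system. The Whitehead graph $Wh_T(\G,v)$ records the turns taken at $v$ by the axes of the conjugates of elements of $\G$. An \emph{admissible cut} is a component or a cut vertex of this graph which is compatible with $\A$ and with the stabilizer of $v$.

\begin{theointro}[{\cite[Theorem 2.14]{Papin}}]\label{theo:criterion}
If $\G$ is simple, then every $T\in\D^\A$ has a vertex $v$ such that $Wh_T(\G,v)$ has an admissible cut.
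\end{theointro}

\begin{theointro}[{\cite[Theorem 3.3, Corollary 4.14, Theorem 4.15]{Papin}}]\label{theo:algo}
Among the systems of special factors $\HH$ with $\G\preceq\HH$ there is a smallest one. There is an algorithm which takes as input
\begin{itemize}
\item a marked graph of infinite cyclic groups representing $G$,
\item finite sets of integers representing $\A$,
\item the collection $\G$,
\end{itemize}
and returns this system as a subgraph of a marked graph of groups for $G$. The collection $\G$ is simple if and only if this subgraph is proper, so simplicity is decidable.
\end{theointro}

\begin{corintro}[{\cite[Corollary 2, Theorems 5 and 6]{Papin}}]\label{cor:single}
Among the special factors containing a loxodromic element $g$ there is a smallest one for inclusion. One can compute it and decide whether it is proper.
\end{corintro}

The proof of Theorem \ref{theo:criterion} in \cite{Papin} follows the treatment of free products by Guirardel and Horbez \cite{GH}. It factors a map between trees into folds and collapses and examines each type. Lyman \cite{Lyman}, building on Heusener and Weidmann \cite{HW}, later proved a cut vertex lemma for much more general graphs of groups, also by examining folds. That paper does not treat admissibility or the algorithm. For Theorem \ref{theo:algo}, the proof in \cite{Papin} needs three more ingredients: the finiteness of sequences of type II unfoldings, a descending chain condition for special factors, and the stability of special factors under intersection. The algorithm is then iterated inside smaller and smaller factors.

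We use neither fold factorizations nor these three statements, and there is no iteration inside factors. We apply the criterion to each component of the union of the axes. Call a tree \emph{taut} if it has no admissible cut in these components, apart from those which project to an ascending loop. The proof has two steps.
\begin{enumerate}
\item In a taut tree, the stabilizers of these components already form the smallest system. This follows, together with Theorem \ref{theo:criterion}, from a two-colouring of the boundary (Lemma \ref{lem:colour}).
\item A tree which is not taut can be modified so that a pair of integers decreases (Lemma \ref{lem:descent}).
\end{enumerate}

Several ideas come from earlier work. The link between Whitehead graphs and partitions of the boundary is well known for free groups, see Bowditch \cite{Bowditch} and Cashen and Macura \cite{CM}, and it is used for free products by Clay and Uyanik \cite{CU}. Lemma \ref{lem:colour} adapts that argument, adding a fixed point observation which gives admissibility. For free groups, Stong \cite{Stong} and Dicks \cite{Dicks} read the finest decomposition off a basis without cut vertices. Our moves are the standard ones of \cite{Forester,GL}. An expansion followed by a slide is the unfolding of \cite{GH,Papin}, and the exceptional role of solvable Baumslag-Solitar groups appears in \cite{Papin}. No result of \cite{Papin} is used in the proofs.

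\bigskip

Section \ref{sec:def} recalls the trees and the moves. Section \ref{sec:criterion} carries out the first step and proves Theorem \ref{theo:criterion}. Section \ref{sec:algo} carries out the second step and proves Theorem \ref{theo:algo} and Corollary \ref{cor:single}.

\section{Definitions}\label{sec:def}

\subsection{Trees, elliptic subgroups, boundaries}\label{subsec:trees}

We use Bass-Serre theory as in \cite{Serre}. An oriented edge $e$ has origin $o(e)$, terminus $t(e)$ and reverse $\bar e$. The set of edges with origin $v$ is $\E_v$, and the stabilizer of $X$ is $G_X$. Throughout, $G$ is a \emph{non-elementary} GBS group: it is not $\Z$, $\Z^2$ or the Klein bottle group.

A \emph{GBS tree} is a simplicial tree on which $G$ acts without inversion, with finitely many orbits of edges and infinite cyclic vertex and edge stabilizers. It is locally finite. We do not require the action to be minimal. By Forester \cite{Forester}, the same subgroups of $G$ fix a vertex in all GBS trees. These subgroups are called \emph{elliptic}. An element which fixes no vertex is \emph{loxodromic}, and has an axis in every GBS tree.

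Let $T$ and $S$ be GBS trees. Since they have the same elliptic subgroups, there are equivariant maps between their vertex sets in both directions. Since there are finitely many orbits, these maps are Lipschitz and their compositions are at bounded distance from the identity. They are therefore quasi-isometries, and induce an equivariant homeomorphism between the spaces of ends \cite[Theorem III.H.3.9]{BH}. We use it to identify $\partial T$ with $\partial S$. The ends of the axis of a loxodromic element $g$ are the limits of $g^{\pm n}x$, so they are the same in both trees.

\begin{defi}
Let $\A$ be a family of subgroups of $G$ closed under conjugation and passage to subgroups. An \emph{$\A$-tree} is a GBS tree whose edge stabilizers lie in $\A$. We write $\D^\A$ for the set of minimal $\A$-trees, and assume that it is not empty. We write $\bar\D^\A$ for the set of trees obtained from a tree of $\D^\A$ by contracting each component of an invariant subforest to a point.
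\end{defi}

\subsection{Collapses, expansions, slides}\label{subsec:moves}

Let $v$ be a vertex of an $\A$-tree $T$. We use three moves, see Figure \ref{fig:moves}.

\medskip\noindent\emph{Collapse.} An edge $e\in\E_v$ is \emph{collapsible} if $G_e=G_v$ and $t(e)\notin Gv$. The edges of $Ge$ then form disjoint stars centred at the translates of $t(e)$. Contract these stars.

\medskip\noindent\emph{Expansion of $A$.} Let $A\subset\E_v$ be a non-empty set whose $G_v$-translates are pairwise equal or disjoint, and whose stabilizer $H\leq G_v$ lies in $\A$. For each coset $gH\in G/H$, add a vertex $gw$ and an edge $gs$ from $gw$ to $gv$. Move the origin of every edge of $gA$ to $gw$. Then $G_w=G_s=H$.

\medskip\noindent\emph{Slide along $e$.} After this expansion, let $e\in\E_v\setminus G_vA$ satisfy $H\leq G_e$. Move the terminus of each edge $gs$ from $gv$ to the current terminus of $ge$. The attaching maps of the edges $gs$ change by a homotopy in the rest of the graph, so the result is again a tree.

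\medskip
Each move produces an $\A$-tree. Indeed the surviving edges keep their stabilizers, and every vertex stabilizer is a finite index subgroup of an old one.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=latex]
\foreach \x in {0,4.6,9.2}{
 \draw[->] (\x,0) node{$\bullet$} node[below]{$v$} -- node[below]{$e$} (\x+1.72,0);
 \draw (\x+1.8,0) node{$\bullet$};
 \draw (\x-0.8,-0.15)--(\x,0)--(\x-0.7,-0.55);}
\draw (-0.7,0.6)--(0,0)--(-0.35,0.85);
\draw (-0.75,0.95) node{$A$};
\foreach \x in {4.6,9.2}{
 \draw (\x-0.8,1.0)--(\x,1.1)--(\x-0.75,1.45);
 \draw (\x,1.1) node{$\bullet$} node[above]{$w$};
 \draw (\x-1.05,1.25) node{$A$};}
\draw[->] (4.6,1.1) -- node[right]{$s$} (4.6,0.08);
\draw[->] (9.2,1.1) -- node[above right]{$s$} (10.94,0.05);
\end{tikzpicture}
\caption{The expansion of $A$, then the slide along $e$. Translates are not drawn.}\label{fig:moves}
\end{figure}

\section{Special factors and the criterion for simplicity}\label{sec:criterion}

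\subsection{Systems of special factors}

\begin{defi}
A \emph{special factor} is a non-elliptic vertex stabilizer of a tree $R\in\bar\D^\A$. The conjugacy classes of all the non-elliptic vertex stabilizers of one such tree form a \emph{system of special factors}. It is \emph{proper} if it is not $\{[G]\}$. We write $\HH\preceq\HH'$ if every factor of $\HH$ is conjugate into a factor of $\HH'$.
\end{defi}

\begin{rema}\label{rem:unique}
The edge stabilizers of $R$ are elliptic, so a non-elliptic subgroup fixes at most one vertex of $R$. Hence there is no strict inclusion between non-elliptic vertex stabilizers of $R$. It follows that $\preceq$ is a partial order, and that the only system containing $[G]$ is $\{[G]\}$.
\end{rema}

\subsection{Whitehead graphs and taut trees}

Fix a finite collection $\G$ of loxodromic elements. From now on, an \emph{axis} is the axis of a conjugate of an element of $\G$. The \emph{support} of an $\A$-tree $T$ is the union $F$ of all axes. It is an invariant subforest.

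\begin{defi}
The \emph{Whitehead graph} $Wh_T(\G,v)$ has vertex set $\E_v$, two distinct elements being adjacent if some axis contains both. For $v\in F$, let $W_v$ be the subgraph spanned by the elements of $\E_v$ which lie in $F$. Equivalently, $W_v$ is obtained by deleting the isolated vertices.

Let $W$ be one of these two finite graphs, with its action of $G_v$. An \emph{admissible cut} of $W$ is one of the following.
\begin{itemize}
\item An \emph{admissible component}: $W$ is disconnected, and the stabilizer in $G_v$ of this component lies in $\A$.
\item An \emph{admissible cut point}: a vertex $e$, in a component $W_0$ of $W$, such that $W_0-e$ is disconnected and has a component $A$ with $A\cap G_ve=\varnothing$.
\end{itemize}
\end{defi}

\begin{defi}
A component $Y$ of $F$ is \emph{ascending} if its image in $T/G$ is a single loop and $G_e=G_{o(e)}$ for some oriented edge $e$ of $Y$. The tree $T$ is \emph{taut} if no graph $W_v$, with $v$ in a non-ascending component of $F$, has an admissible cut.
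\end{defi}

\begin{rema}\label{rem:ascending}
All the axes in an ascending component $Y$ have an end in common. Indeed, exactly one translate of $e$ leaves each vertex of $Y$. Following these edges gives a ray from each vertex. The rays from adjacent vertices merge, so they all define the same end, which is fixed by $G_Y$. An element whose axis lies in $Y$ belongs to $G_Y$, and the only ends it fixes are those of its axis.
\end{rema}

Let $T\in\D^\A$. The stabilizer of a component of $F$ contains a conjugate of an element of $\G$, so it is not elliptic. Contracting the components of $F$ shows that their stabilizers form a system of special factors, which we denote by $\HH_T$. We have $\G\preceq\HH_T$. By minimality of $T$, the system $\HH_T$ is proper if and only if $F\neq T$.

\begin{theo}\label{theo:taut}
Let $T\in\D^\A$ be taut, and let $R\in\bar\D^\A$ be a tree in which every element of $\G$ fixes a vertex. Then the stabilizer of each component of $F$ fixes a vertex of $R$. Consequently $\HH_T$ is the smallest system $\HH$ with $\G\preceq\HH$.
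\end{theo}

\subsection{Colouring lemma}

\begin{lem}\label{lem:colour}
Let $T$ and $S$ be $\A$-trees, let $Y$ be a component of the support of $T$, and let $\epsilon$ be an edge of $S$ which lies on no axis. Suppose that $\epsilon$ separates two points of $\partial Y\subset\partial T=\partial S$. Then $Y$ is not ascending, and $W_v$ has an admissible cut for some $v\in Y$.
\end{lem}

\begin{proof}
The edge $\epsilon$ divides $\partial S$ into two closed sets, which we call \emph{colours}. The two ends of an axis have the same colour. For an oriented edge $e$ of $Y$, let $\partial_e$ be the set of ends of the rays in $Y$ which start with $e$. It contains an end of an axis. Call $e$ \emph{mixed} if $\partial_e$ meets both colours, and otherwise give $e$ the colour of $\partial_e$. Adjacent vertices of a graph $W_v$ have the same colour if neither is mixed.

Start at any vertex of $Y$ and follow mixed edges, without backtracking, for as long as possible. The walk is finite, because the end of an infinite walk would lie in the closure of both colours. Let $v$ be its last vertex. The only vertex of $W_v$ which can be mixed is the reverse of the last edge of the walk. Both colours occur among the other vertices, because this last edge is mixed (or, if the walk is empty, because $\partial Y$ meets both colours). In particular $Y$ contains axes of both colours, so it is not ascending by Remark \ref{rem:ascending}.

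The group $G_v$ fixes a vertex $x$ of $S$. Call $P$ the colour on the side of $\epsilon$ which does not contain $x$. For $a\in G_v$, the edges $\epsilon$ and $a\epsilon$ are at the same distance from $x$, so
\begin{equation}\label{eq:nested}
a\in G_\epsilon \quad\text{or}\quad aP\cap P=\varnothing .
\end{equation}
Delete from $W_v$ the mixed vertex, if there is one, and let $A$ be a component of colour $P$ of what remains.

Suppose that $A$ is a component of $W_v$. Its stabilizer is contained in $G_\epsilon\in\A$ by \eqref{eq:nested}. Since the other colour also occurs, $W_v$ is disconnected and $A$ is an admissible component.

Otherwise $A$ is adjacent to the mixed vertex $e$. By \eqref{eq:nested}, every $G_v$-translate of a vertex of $A$ has a colour, so $A\cap G_ve=\varnothing$. If $A\cup\{e\}$ is not a component of $W_v$, then $e$ is an admissible cut point. If it is a component, then its stabilizer fixes $e$, the only element of $G_ve$ that it contains. This stabilizer therefore lies in $\A$. Again the other colour occurs elsewhere in $W_v$, so $A\cup\{e\}$ is an admissible component.
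\end{proof}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Theorem \ref{theo:taut}]
Let $\pi:S\to R$ be the contraction map, with $S\in\D^\A$. If a loxodromic element $g$ fixes a vertex $y$ of $R$, then the subtree $\pi^{-1}(y)$ is $g$-invariant, so it contains the axis of $g$. Thus an edge of $S$ which is not contracted lies on no axis.

Let $Y$ be a component of $F$. By Lemma \ref{lem:colour} and tautness, every edge of $S$ which separates two points of $\partial Y$ is contracted. So $\pi$ maps the convex hull of $\partial Y$ in $S$ to a single vertex, and $G_Y$ fixes this vertex. Since $G_Y$ is not elliptic, the stabilizer of this vertex is a factor of the system defined by $R$. Every system $\HH$ with $\G\preceq\HH$ is defined by such a tree $R$, so $\HH_T\preceq\HH$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:criterion}]
Let $T\in\D^\A$ be such that no $Wh_T(\G,v)$ has an admissible cut. By minimality, each of these graphs has at least two vertices. An edge $e$ outside $F$ would be an isolated vertex with stabilizer $G_e\in\A$, hence an admissible component. So $F=T$ and $W_v=Wh_T(\G,v)$ for all $v$. Therefore $T$ is taut and $\HH_T=\{[G]\}$. By Theorem \ref{theo:taut} and Remark \ref{rem:unique}, $\G$ is not simple.
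\end{proof}

\section{Algorithm}\label{sec:algo}

It remains to find a taut tree. For an edge $e$ of an $\A$-tree $T$, let $n_e$ be the number of translates of $e$ or $\bar e$ in a fundamental domain of the axis of $g$, summed over $g\in\G$. Thus $e$ lies in $F$ if and only if $n_e>0$. For a vertex $v$, let $d_v$ be its valence in $F$, with $d_v=0$ if $v\notin F$. The \emph{complexity} of $T$ is
\[
c(T)=\Big(\sum_e n_e^2,\ \sum_v d_v^2\Big)\in\N^2 ,
\]
where the sums run over the unoriented edges and the vertices of $T/G$. We order $\N^2$ lexicographically.

\subsection{Decreasing the complexity}

\begin{lem}\label{lem:descent}
If an $\A$-tree $T$ is not taut, then a collapse, an expansion, or an expansion followed by a slide gives an $\A$-tree $T'$ with $c(T')<c(T)$.
\end{lem}

\begin{proof}
Choose $v$ in a non-ascending component of $F$ such that $W_v$ has an admissible cut. Primes refer to $T'$.

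\medskip\noindent\emph{Case 1: some edge $e$ of $F$ is collapsible.} Collapse it. The new axes are the old ones with the translates of $e$ contracted. The first sum loses the term $n_e^2>0$ and is otherwise unchanged.

\medskip\noindent\emph{Case 2: $W_v$ has an admissible component $A$.} Expand $A$. No axis takes a turn between $A$ and its complement, so the axes consist of the same edges as before, and the first sum is unchanged. In the second sum, $d_v^2$ is replaced by
\[
(d'_w)^2+(d'_v)^2\leq |A|^2+(d_v-|A|)^2<d_v^2 ,
\]
since $0<|A|<d_v$.

\medskip\noindent\emph{Case 3: neither of the above holds.} Then $W_v$ has an admissible cut point $e$. Let $A$ be a component as in the definition and let $H$ be its stabilizer. For $a\in G_v$, the set $aA$ is connected and avoids $e$. If it meets $A$, it is therefore contained in $A$, and so equals $A$. Moreover $ae$ is the only vertex outside $aA$ which is adjacent to $aA$. Hence
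\begin{equation}\label{eq:lobe}
ae=e\quad\text{whenever $aA$ is adjacent to $e$.}
\end{equation}
In particular $H\leq G_e$, so $H\in\A$. We may thus expand $A$ and slide along $e$. Let $T'$ be the result.

An axis which takes a turn between $gA$ and its complement does so through $ge$. So after the expansion, each occurrence of $gs$ in an axis is followed by $ge$, up to orientation. The slide replaces each such pair of edges by the single edge $gs$. The resulting path in $T'$ has no backtracking, because the map $T'\to T$ given by $gw\mapsto gv$, $gs\mapsto ge$ and the identity elsewhere sends it edge by edge onto the old axis. So it is the new axis. We obtain
\[
n_e=n'_e+n'_s,\qquad n'_s>0 ,
\]
and the other numbers $n_f$ are unchanged. If $e$ has a neighbour in $W_v$ outside $G_vA$, then also $n'_e>0$, and the first sum decreases.

Suppose instead that all the neighbours of $e$ lie in $G_vA$. Then $n'_e=0$ and the first sum is unchanged. By \eqref{eq:lobe}, the component of $e$ in $W_v$ is $\{e\}\cup G_eA$. It contains no other translate of $e$, so its stabilizer is $G_e\in\A$. As we are not in Case 2, this component is all of $W_v$. Hence $G_v=G_e$ and
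\[
d_v=1+q|A|,\qquad\text{where } q=[G_v:H].
\]
Here $q\geq2$, because $e$ is a cut point. As we are not in Case 1, we have $t(e)\in Gv$. So $A$ contains $k\geq 1$ translates of $\bar e$, and $k<|A|$ because the component of $v$ in $F$ is not ascending.

In $T'$, the vertex $t(s)=t(e)$ is a translate of $w$, and $[G_{t(e)}:G_e]=k$. The vertex $v$ has left the support. The edges of the support with origin $w$ are $s$, the $|A|-k$ edges of $A$ which are not translates of $\bar e$, and the translates of $\bar s$. The number of the latter is $[G_{t(e)}:G_e]\,[G_e:H]=kq$. Therefore
\[
d'_w=1+(|A|-k)+kq=d_v-(q-1)(|A|-k)<d_v .
\]
The valences in the other orbits are unchanged, so the second sum decreases.
\end{proof}

\subsection{Computations in labelled graphs}\label{subsec:compute}

We write the above in coordinates, to check that it is effective. In this subsection $v,e,f$ denote vertices and edges of the quotient graph $\Gamma=T/G$. Each oriented edge carries a label $\lambda(e)\in\Z\setminus\{0\}$. Elements of $G$ are words $a_{v_0}^{k_0}t_{e_1}a_{v_1}^{k_1}\cdots t_{e_n}a_{v_0}^{k_n}$ along loops at a base vertex, subject to the relations
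\[
t_{\bar e}=t_e^{-1},\qquad a_{o(e)}^{\lambda(e)}\,t_e=t_e\,a_{t(e)}^{\lambda(\bar e)} .
\]
A \emph{marking} gives such a word for each generator of $G$. As in \cite{Papin}, the family $\A$ is \emph{represented} by finite sets $I_v$ of positive integers: for $q\geq 1$, we have $\langle a_v^q\rangle\in\A$ if and only if $q$ is a multiple of an element of $I_v$.

\medskip\noindent\emph{Whitehead graphs.} Cyclically reduce the words for $\G$, by replacing cyclic subwords $t_ea_{t(e)}^{k\lambda(\bar e)}t_{\bar e}$ with $a_{o(e)}^{k\lambda(e)}$ for as long as possible. By the normal form theorem \cite[\S I.5]{Serre}, the resulting words spell fundamental domains of the axes. So $n_e$ is the number of letters $t_e^{\pm1}$ in them, and $F/G$ is the subgraph which they use.

The edges at a lift of $v$ are the pairs $(f,j)$ with $o(f)=v$ and $j\in\Z/\lambda(f)\Z$, where $(f,j)$ stands for $a_v^jt_f$. The generator $a_v$ adds $1$ to $j$. Each cyclic subword $t_{\bar f}\,a_v^k\,t_{f'}$ joins $(f,j)$ to $(f',j+k)$ for every integer $j$. This gives the finite graphs $W_v$ with their actions. Using the sets $I_v$, we can then decide tautness and find the move prescribed by Lemma \ref{lem:descent}.

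\medskip\noindent\emph{Collapse of $e$.} Here $e$ goes from $v$ to $u\neq v$, and $\lambda(e)=\pm1$. Put $m=\lambda(e)\lambda(\bar e)$. Delete $e$ and $v$, and move the origins of the other edges at $v$ to $u$, multiplying their labels by $m$. Substitute $t_e\mapsto1$ and $a_v\mapsto a_u^m$.

\medskip\noindent\emph{Expansion of $A$.} Let $\langle a_v^q\rangle$ be the stabilizer of $A$. After changes of letters $t_f\mapsto a_v^jt_f$, we have $A=\{(f,j): f\in A_0,\ q\mid j\}$ for a set $A_0$ of edges with origin $v$, whose labels are multiples of $q$. Add a vertex $w$ with $I_w=\{1\}$, and an edge $s$ from $w$ to $v$ with $\lambda(s)=1$ and $\lambda(\bar s)=q$. For each $f\in A_0$, move the origin of $f$ to $w$ and divide $\lambda(f)$ by $q$. In all words, insert $t_{\bar s}$ before each such $t_f$, and $t_s$ after each such $t_{\bar f}$.

\medskip\noindent\emph{Slide along $(e,j)$.} After a change of the letter $t_e$ we have $j=0$. Here $\lambda(e)$ divides $q$. Move the terminus of $s$ to $t(e)$, put $\lambda(\bar s)=q\lambda(\bar e)/\lambda(e)$, and substitute $t_s\mapsto t_st_{\bar e}$.

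\medskip
These are the moves of Subsection \ref{subsec:moves} read in the quotient. The substitutions update the marking and the words for $\G$, and the surviving vertices keep their sets $I_v$.

\begin{rema}\label{rem:start}
The input tree need not be an $\A$-tree, but it becomes one after we collapse edges until none is collapsible (compare \cite{GL}). To see this, let $T$ be the tree so obtained, take $S\in\D^\A$, and let $\phi$ be an equivariant map from the vertices of $T$ to those of $S$. Let $e$ be an edge of $T$ with endpoints $u,v$. If $\phi(u)\neq\phi(v)$, then $G_e$ fixes an edge of $S$, so $G_e\in\A$. If $\phi(u)=\phi(v)$, then $u\notin Gv$, since an element moving $v$ to a neighbour is loxodromic. Also $\langle G_u,G_v\rangle$ is elliptic, so it fixes a vertex of $T$, and one of $G_u,G_v$ fixes $e$. Then $e$ or $\bar e$ is collapsible, which is excluded.
\end{rema}

\subsection{Description and termination}

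\begin{proof}[Proof of Theorem \ref{theo:algo}]
The algorithm is as follows.
\begin{enumerate}
\item Collapse edges until none is collapsible. This gives an $\A$-tree $T$, by Remark \ref{rem:start}.
\item While $T$ is not taut, replace it by the tree $T'$ of Lemma \ref{lem:descent}.
\item Replace $T$ by its minimal subtree, by repeatedly collapsing edges of $T/G$ which have label $\pm1$ at a vertex of valence one. Return $T/G$ and its subgraph $F/G$.
\end{enumerate}
Every step is effective by Subsection \ref{subsec:compute}. Step 2 ends because $\N^2$ is well ordered. The minimal subtree contains all axes, so step 3 changes neither $F$ nor the graphs $W_v$. The final tree is thus a taut tree of $\D^\A$. By Theorem \ref{theo:taut}, $\HH_T$ is the smallest system $\HH$ with $\G\preceq\HH$. Its factors are the fundamental groups of the components of $F/G$. Finally $\G$ is simple if and only if this smallest system is proper, that is, if and only if $F/G\neq T/G$.
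\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:single}]
Run the algorithm with $\G=\{g\}$, and let $Y$ be the component of $F$ containing the axis of $g$. Then $G_Y$ is a special factor containing $g$. It is the fundamental group of $F/G$, conjugated by the word which cyclically reduces $g$, and it is proper if and only if $F\neq T$.

Let $K$ be any special factor containing $g$, say the stabilizer of a vertex $y$ of $R\in\bar\D^\A$. By Theorem \ref{theo:taut}, $G_Y$ fixes a vertex of $R$. This vertex is $y$, because $g$ fixes only one vertex of $R$ (Remark \ref{rem:unique}). Hence $G_Y\leq K$.
\end{proof}

\begin{ex}
Let $G=BS(2,4)=\langle a,t\mid a^2t=ta^4\rangle$ and $\G=\{t\}$, with all edge groups allowed. The Whitehead graph in the standard tree has two components, each with stabilizer $\langle a^2\rangle$. After one expansion, $F/G$ is a loop with labels $1$ and $2$, so the tree is taut. The smallest special factor containing $t$ is $\langle a^2,t\rangle\simeq BS(1,2)$. The graph $W_w$ is a path with three vertices and still has an admissible cut point. This is why ascending components are exempted in the definition of tautness.
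\end{ex}

\end{document}
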